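\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\CP{\mathbb{CP}}
\newcommand\E{\mathcal{E}}
\newcommand\M{\mathcal{M}}
\newcommand\B{\mathcal{B}}
\newcommand\LL{\mathcal{L}}
\renewcommand\O{\mathcal{O}}
\newcommand\TMF{\mathrm{TMF}}
\newcommand\KO{\mathrm{KO}}
\newcommand\KU{\mathrm{KU}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\cofib{cofib}

\title{Equivariant topological modular forms for abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that for every compact abelian Lie group, the fixed points of equivariant topological modular forms are the tensor product of $\TMF$ with a finite cell complex, with no localization or completion. For every cyclic group $C_n$ we then give an explicit decomposition, both at $2$ and away from $2$. Up to shifted copies of $\TMF_1(3)$ and $\TMF_1(2)$, the answer depends exactly on $\gcd(n,24)$.
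\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For a finite abelian group $G$, the fixed points $\KO^{\B G}$ of equivariant real $K$-theory can be read off from the characters of $G$. A real character contributes a copy of $\KO$, and a pair of conjugate characters contributes a copy of $\KU=\KO\otimes C\eta$. In particular, $\KO^{\B G}$ is the tensor product of $\KO$ with a finite complex. Moreover, once the complex orientable summands are discarded, what remains of $\KO^{\B C_n}$ depends only on $\gcd(n,2)$. We prove the corresponding statements for topological modular forms, where $2$ is replaced by $24$.

Equivariant $\TMF$ for compact abelian Lie groups was constructed by Gepner and Meier \cite{GM}, building on work of Lurie \cite{Lur}. If $\E\to\M$ is the universal oriented elliptic curve, then
\[
 \TMF^{\B C_n}=\Gamma(\E[n];\O),\qquad \TMF^{\B S^1}=\Gamma(\E;\O).
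\]
They showed that the latter is $\TMF\oplus\Sigma\TMF$. For a finite abelian group, the completion of $\TMF^{\B G}$ at a prime that is larger than $3$ or does not divide $|G|$ is a sum of shifts of $\TMF$, $\TMF_1(2)$ and $\TMF_1(3)$; see \cite{Mei} and \cite{GM}.

The first of the remaining cases was settled by Chua \cite{Chua}. He ran the descent spectral sequence to show that after $2$-completion,
\[
 \TMF^{\B C_2}\simeq\TMF\oplus\TMF\oplus\TMF\otimes DL,\qquad DL=S^{-8}\cup_\nu e^{-4}\cup_\eta e^{-2}\cup_2e^{-1}.
\]
Lin, Tominaga and Yamashita \cite{LTY} then related $\TMF^{\B C_n}$ to topological Jacobi forms by a fiber sequence. They used it to determine the $C_2$-equivariant theory integrally and in all $\mathrm{RO}(C_2)$-gradings, and $\TMF^{\B C_3}$ at the prime $3$. This completed the groups of prime order. To our knowledge, no cyclic group of order divisible by $4$ has been treated at $2$, and none of order divisible by $9$ at $3$.

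Our answers are built from the complexes of Bauer and Meier \cite{BM}. For $m\geq1$, let $P^m$ be the cofiber of the reduced circle transfer $\Sigma\CP^{m-1}\to S^0$. It has one cell in each of the dimensions $0,4,6,\ldots,2m$. For example, $P^3=S^0\cup_\nu e^4\cup_\eta e^6$. Let $\beta\in\pi_6P^3\cong\Z$ be the class of degree $2$ on the top cell, so that $DL=\Sigma^{-8}P^3/\beta$.

\begin{theorem}\label{thm:integral}
For every compact abelian Lie group $G$, there is a finite spectrum $X_G$ and an equivalence of $\TMF$-modules
\[
 \TMF^{\B G}\simeq\TMF\otimes X_G.
\]
One can take $X_{G\times H}=X_G\otimes X_H$, $X_{S^1}=S^0\vee S^1$, $X_{C_2}=S^0\vee\Sigma^{-8}P^4/\beta$, and
\[
 X_{C_n}=P^n\otimes DP^n\qquad\text{for all odd }n.
\]
For $n=2^k\geq4$, the complex $X_{C_n}$ has $n^2$ cells, all of even dimension, and its localizations at $2$ and away from $2$ are the complexes \eqref{eq:models}.
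\end{theorem}

To describe the answer at $2$, we need two more $2$-local complexes. Let $A$ be the complex usually called $DA(1)$. It has cells in dimensions $0,2,4,6,6,8,10,12$, and $\TMF\otimes A\simeq\TMF_1(3)$, with the bottom cell $\iota\colon S^0\to A$ corresponding to the unit \cite[Theorem 1.2]{Mat}. Next, let $\alpha\in\pi_{13}P^6$ attach the top cell of $P^7$. We will see that $4(\alpha+\sigma\beta)=0$ for one choice of sign of the Hopf map $\sigma$. So $\widetilde P=P^6\cup_{\alpha+\sigma\beta}e^{14}$ carries a class $\theta\in\pi_{14}\widetilde P$ of degree $4$ on the top cell. We define the $14$-cell complex
\[
 Y=\Sigma^{-16}\cofib\bigl((\theta,\iota)\colon S^{14}\to\widetilde P\vee\Sigma^{14}A\bigr).
\]

\begin{theorem}\label{thm:two}
For every $n\geq1$, there is an equivalence of $2$-local $\TMF$-modules
\[
 \TMF^{\B C_n}\simeq\TMF\otimes K_n\ \oplus\ \bigoplus_{i=0}^{s-1}\Sigma^{2i}\TMF_1(3),
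\]
where $K_n$ and $s$ are given by
\[
\renewcommand\arraystretch{1.25}
\begin{array}{c|l|l}
 \gcd(n,8)&K_n&s\\\hline
 1&S^0&(n^2-1)/8\\
 2&S^0\vee S^0\vee DL&(n^2-4)/8\\
 4&S^0\vee S^0\vee Y&(n^2-16)/8\\
 8&S^0\vee S^0\vee\Sigma^{-16}P^7\vee\Sigma^{-2}(A/S^0)&(n^2-16)/8.
\end{array}
\]
\end{theorem}

For $n=2$, this is Chua's theorem without the completion. For $n=4$, it says that $\TMF^{\B C_4}\simeq\TMF\oplus\TMF\oplus\TMF\otimes Y$.

\begin{theorem}\label{thm:odd}
For every $n\geq1$, there is an equivalence of $\TMF[\frac12]$-modules
\[
 \TMF^{\B C_n}\simeq\TMF\otimes K'_n\ \oplus\ \bigoplus_{i=0}^{s-1}\Sigma^{2i}\TMF_1(2).
\]
If $3\nmid n$, then $K'_n=S^0$ and $s=(n^2-1)/3$. If $3\mid n$, then $K_n'=P^3\otimes DP^3$ and $s=(n^2-9)/3$. Moreover, with $2$ inverted,
\[
 \TMF\otimes P^3\otimes DP^3\simeq\TMF\otimes(S^0\vee S^0\vee\Sigma^{-6}C\nu\vee\Sigma^2C\nu)\oplus\Sigma^{-4}\TMF_1(2).
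\]
\end{theorem}

None of these cases can be merged.

\begin{corollary}\label{cor:sharp}
At $2$, the modules $\TMF^{\B C_m}$ and $\TMF^{\B C_n}$ become equivalent after adding finitely many even shifts of $\TMF_1(3)$ to each if and only if $\gcd(m,8)=\gcd(n,8)$. Away from $2$, the same holds with $\TMF_1(2)$ and $\gcd(-,3)$.
\end{corollary}

\begin{remark}
Tensoring these decompositions describes $\TMF^{\B G}$ by an explicit complex at every prime, for every compact abelian $G$. The one inexplicit ingredient of Theorem \ref{thm:integral} is the rational diagonal matrix that glues the two localizations of $X_{C_{2^k}}$ for $k\geq2$, which we do not compute.
\end{remark}

\subsection{Outline of proof}
We start from the sequence of \cite{LTY}. Write $J_m=\Gamma(\E;\O(me))$ for topological Jacobi forms, where $e$ is the zero section. Up to a shift and a copy of $\TMF$, the module $\TMF^{\B C_n}$ is the quotient of $J_{n^2}$ by a class $\psi_n$ that lifts the $n$th division polynomial.

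These polynomials are complicated, but we need to know very little about them. At $2$, multiplication by $\psi_3$ splits $J_{m+8}$ into a shift of $J_m$ and a copy of $\TMF_1(3)$. As a consequence, for $n=2^k\geq4$ the quotient is determined by a single class in $\pi_{14}J_7$, taken modulo transfers from $\TMF_1(3)$. The key point is that such a class is determined by its leading coefficient modulo transfers. The leading coefficient of $\psi_n$ is $n$, and the transfer of $1$ is $8$. This is why only $n\bmod 8$ matters.

For odd $n$ we use a different argument, a Fourier--Mukai calculation on $\E\times\E$, which works integrally.

\subsection{Overview}
In Section \ref{sec:ell} we recall the necessary background and construct $\psi_n$. In Section \ref{sec:odd} we treat groups of odd order. In Section \ref{sec:free} we split off the copies of $\TMF_1(3)$ and $\TMF_1(2)$. In Section \ref{sec:last} we realize what is left by finite complexes, and prove Theorems \ref{thm:two} and \ref{thm:odd} and Corollary \ref{cor:sharp}. In Section \ref{sec:glue} we finish the proof of Theorem \ref{thm:integral}, using a lemma on matrices proved in Appendix \ref{app:matrix}.

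\subsection{Conventions}
\begin{itemize}
 \item Maps, tensor products and duals $D(-)$ of $\TMF$-modules are taken over $\TMF$. The cofiber of a homotopy class $x$ of $M$ is written $M/x$.
 \item Global sections is a symmetric monoidal equivalence from quasi-coherent sheaves on $\M$ to $\TMF$-modules \cite[Theorem 7.2]{MM}. We identify the two, so that a module has homotopy sheaves.
 \item A line bundle is a sheaf locally equivalent to $\O$. We use the same letter for a spectral stack and its underlying stack.
 \item Modular forms may have poles at the cusp, so they form the ring
 \[
  \Z[c_4,c_6,\Delta^{\pm1}]/(c_4^3-c_6^2-1728\Delta).
 \]
 We write $j=c_4^3/\Delta$.
 \item An \emph{even complex} is a finite, possibly localized, cell spectrum with cells in even dimensions only.
\end{itemize}

\section{Equivariant elliptic cohomology}\label{sec:ell}
\subsection{Recollections}
Let $p\colon\E\to\M$ be the projection. For a compact abelian Lie group $G$, the module $\TMF^{\B G}$ consists of the global functions on $\mathrm{Hom}(\widehat G,\E)$ \cite{GM}. This construction takes products of groups to products over $\M$. Base change and the projection formula therefore give
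\begin{equation}\label{eq:kunneth}
 \TMF^{\B(G\times H)}\simeq\TMF^{\B G}\otimes\TMF^{\B H}.
\end{equation}

We use the following facts about $\TMF$. The first three come from the computation of its homotopy groups \cite{Bau,BR}, and the last is from \cite{MS}.
\begin{enumerate}
 \item[(T1)] $\pi_0\TMF=\Z[j]$, and $\pi_k\TMF=0$ for $k=-3,-2,-1,7,286$.
 \item[(T2)] $2\pi_1\TMF=0$, $\pi_2\TMF=\eta\,\pi_1\TMF$ and $\pi_6\TMF=\nu\,\pi_3\TMF$. The unit is injective on $\pi_1$ and $\pi_3$, and $\bar\kappa\in\pi_{20}\TMF_{(2)}$ has order $8$.
 \item[(T3)] For $a\in\Z$, the form $a\Delta^k$ lifts to $\pi_{24k}\TMF$ if and only if $24\mid ak$.
 \item[(T4)] Every invertible $\TMF$-module is a shift of $\TMF$, and $\Sigma^{576}\TMF\simeq\TMF$.
\end{enumerate}

Let $\O(-e)$ be the fiber of $\O_\E\to e_*\O_\M$. It is a line bundle, and the orientation identifies $e^*\O(e)$ with $\Sigma^2\O_\M$. So the modules $J_m=\Gamma(\E;\O(me))$ fit into cofiber sequences
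\[
 J_{m-1}\longrightarrow J_m\overset\lambda\longrightarrow\Sigma^{2m}\TMF.
\]
A class in $\pi_{2k}J_m$ has an \emph{underlying section} of $\O(me)\otimes\omega^k$ on the classical curve. The map $\lambda$ records the coefficient of its pole of order $m$, and is multiplicative. We call it the \emph{leading coefficient}.

By Riemann--Roch, the unit $\TMF\to J_0\to J_1$ is an equivalence. Hence $J_0\simeq\TMF\oplus\Sigma\TMF$ and $J_{-1}\simeq\Sigma\TMF$. For $m\geq1$, the pairing $J_m\otimes J_{-m}\to J_0\to\Sigma\TMF$ is Serre duality on homotopy sheaves, so $J_{-m}\simeq\Sigma DJ_m$.

\begin{theorem}[{\cite[Theorem 1.7]{BM}; see also \cite{Tom}}]\label{thm:BM}
For $m\geq1$, there are equivalences $J_m\simeq\TMF\otimes P^m$ that identify $J_m\to J_{m+1}$ with the inclusion of skeleta.
\end{theorem}
For $m\geq2$, it follows that $\lambda$ is the projection to the top cell, up to a unit of $\Z[j]$, that is, up to sign. We orient the cells so that the sign is $+$.

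\subsection{Line bundles}
Set $\Theta=\Sigma^{-2}\O(e)$, so that $e^*\Theta$ is trivial. An integral linear form $\chi$ in $r$ variables gives a map $\E^r\to\E$, and we write $\Theta_\chi$ for the pullback of $\Theta$. The next result is a form of the equivariant sigma orientation of \cite{LY}, and of the derived Looijenga line bundles of \cite{GKMP}. We include a proof of the cases we need.

\begin{proposition}\label{prop:quad}
For $r\leq2$, the line bundle $\bigotimes_i\Theta_{\chi_i}^{k_i}$ on $\E^r$ depends up to equivalence only on the quadratic form $\sum_ik_i\chi_i^2$.
\end{proposition}
\begin{proof}
Let $\LL$ be such a product whose quadratic form vanishes. It is trivial at the origin. Since $\pi_0\Theta$ is symmetric, the theorem of the cube shows that $\pi_0\LL$ is trivial. We show that any line bundle with these two properties is trivial.

First let $r=1$. The module $N=\Gamma(\LL(e))$ is invertible, and its sheaf $\pi_0$ is trivial. By (T4), $N\simeq\Sigma^{24k}\TMF$ for some $k$. Consider the cofiber sequence
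\[
 \Sigma\TMF\longrightarrow\Gamma(\LL)\longrightarrow N\overset\delta\longrightarrow\Sigma^2\TMF
\]
and the restriction $\rho\colon\Gamma(\LL)\to\TMF$ to the origin. Both $\rho$ and $\Gamma(\LL)\to N$ are isomorphisms on the sheaves $\pi_0$. Since $2\pi_1\TMF=0$, the map $2\rho$ extends over $N$. The extension is a class in $\pi_{24k}\TMF$ that lifts $\pm2\Delta^k$, so $12\mid k$ by (T3). Thus $\delta$ lies in $\pi_{-2}\TMF$ or $\pi_{286}\TMF$, and is zero. We obtain a section $N\to\Gamma(\LL)$, whose adjoint $p^*N\to\LL$ is an isomorphism on $\pi_0$ and hence an equivalence. Restricting to the origin shows that $N\simeq\TMF$.

Now let $r=2$. By the first case, $\LL$ is trivial on both axes. Let $q$ be the first projection, and put $\mathcal N=q_*\LL(\E\times e)$. This is a line bundle on $\E$ with trivial $\pi_0$, and $e^*\mathcal N\simeq J_1\simeq\TMF$. So $\mathcal N\simeq\O_\E$, again by the first case. In the fiber sequence $q_*\LL\to\mathcal N\to\Sigma^2\LL|_{\E\times e}$, the second map is then an element of $\pi_{-2}J_0=\pi_{-2}\TMF\oplus\pi_{-3}\TMF=0$. As before, a section gives an equivalence $q^*\mathcal N\to\LL$.
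\end{proof}

\subsection{Division polynomials}
Write $\O(\E[n])=[n]^*\O(e)$. Its inverse is the fiber of $\O_\E\to\O_{\E[n]}$, so the canonical section factors as $\O\to\O(e)\to\O(\E[n])$. Proposition \ref{prop:quad} gives
\begin{equation}\label{eq:div}
 \O(\E[n])\simeq\Sigma^{2-2n^2}\O(n^2e).
\end{equation}
The map $\O(e)\to\O(\E[n])$ thus becomes multiplication by a class
\[
 \psi_n\in\pi_{2n^2-2}J_{n^2-1},
\]
whose underlying section vanishes on the divisor $\E[n]-e$. In a local parameter $z$ at $e$, this divisor has equation $[n](z)/z=n+\cdots$, and \eqref{eq:div} restricts at $e$ to a unit of $\Z[j]$. We may therefore choose the sign so that
\[
 \lambda(\psi_n)=n.
\]
For example, the underlying section of $\psi_2$ is $2y+a_1x+a_3$. We also write $\psi_n$ for its image in $J_{n^2}$.

The following is the fiber sequence of \cite{LTY}, in the form that we will use.
\begin{proposition}\label{prop:cofiber}
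$\TMF^{\B C_n}\simeq\TMF\oplus\Sigma^{-2n^2}J_{n^2}/\psi_n$.
\end{proposition}
\begin{proof}
Pull back $\O\to\O(e)\to\Sigma^2e_*\O$ along $[n]$ and take global sections. This exhibits $\Sigma^2\TMF^{\B C_n}$ as the cofiber of $J_0\to\Sigma^{2-2n^2}J_{n^2}$. The map factors as the split projection $J_0\to J_1\simeq\TMF$, whose fiber is $\Sigma\TMF$, followed by $\psi_n$.
\end{proof}

\section{Groups of odd order}\label{sec:odd}
\begin{theorem}\label{thm:heis}
For every $n\geq1$, we have $J_n\otimes DJ_n\simeq\Gamma(\E[n];\Theta^n)$. If $n$ is odd, then
\[
 \TMF^{\B C_n}\simeq J_n\otimes DJ_n\simeq\TMF\otimes P^n\otimes DP^n.
\]
\end{theorem}
\begin{proof}
Let $u,v\colon\E^2\to\E$ be the projections. Consider the fiber sequence
\[
 \Theta_{u+v}\otimes\Theta_v^{-1}\longrightarrow(u+v)^*\O(e)\longrightarrow(u+v)^*\O(e)|_{v=0}.
\]
Since $J_1\simeq\TMF$, pushing forward along $u$ turns the second map into the canonical section $\O\to\O(e)$. So $u_*(\Theta_{u+v}\otimes\Theta_v^{-1})\simeq\Sigma e_*\O$. By base change along $[n]$,
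\[
 u_*(\Theta_{nu+v}\otimes\Theta_v^{-1})\simeq\Sigma\O_{\E[n]}.
\]
Now apply Proposition \ref{prop:quad} to the identity
\[
 n(u+v)^2-nv^2=(nu+v)^2-v^2+(n-n^2)u^2
\]
and take global sections. The pair $(u+v,v)$ is a system of coordinates on $\E^2$, so the left side gives $J_n\otimes J_{-n}\simeq\Sigma J_n\otimes DJ_n$. By the projection formula, the right side gives $\Sigma\Gamma(\E[n];\Theta^{n-n^2})$. Since $\Theta^{n^2}\simeq[n]^*\Theta$ is trivial on $\E[n]$, the first claim follows.

The map $[n+1]$ restricts to the identity on $\E[n]$, so $\Theta^{(n+1)^2}\simeq\Theta$ there. Hence $\Theta^{2n}$ is trivial on $\E[n]$ as well. If $n$ is odd, then $2n$ divides $n-n^2$, and $\Gamma(\E[n];\Theta^{n-n^2})\simeq\TMF^{\B C_n}$.
\end{proof}

\begin{remark}
On homotopy sheaves, the first claim is a form of Mumford's description of the representations of a theta group \cite{Mum}. In the language of \cite{GKMP}, the second claim compares the bilinear forms $\left(\begin{smallmatrix}n&0\\0&-n\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&n\\n&0\end{smallmatrix}\right)$. These have isomorphic linking forms when $n$ is odd, and the comparison is an instance of the principle, due to those authors, that the module attached to a form depends up to shift only on its linking form.
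\end{remark}

\section{Free summands}\label{sec:free}
In this section we localize at a ring $\Lambda$, and treat two cases in parallel:
\[
 (\Lambda,\ell)=(\Z_{(2)},3)\qquad\text{or}\qquad(\Lambda,\ell)=(\Z[\tfrac12],2).
\]
The complement $Z$ of $e$ in $\E[\ell]$ is $\M_1(\ell)$. It is finite \'etale over $\M$ of degree $d=\ell^2-1$. Put $R=\Gamma(Z;\O)=\TMF_1(\ell)$. Then $\pi_*R$ is $\Lambda[a_1,a_3,\Delta^{-1}]$ for $\ell=3$ \cite{MR} and $\Lambda[a_2,a_4,\Delta^{-1}]$ for $\ell=2$, with $|a_i|=2i$. The classes $a_3$ and $a_4$ are units, so $R$ is $6$- or $8$-periodic respectively. We call a $\TMF$-module \emph{free} if it is a finite sum of even shifts of $R$.

\subsection{Transfers}
The stack $Z$ has no higher quasi-coherent cohomology. So for any module $M$, the homotopy groups of $R\otimes M$ are the sections over $Z$ of the homotopy sheaves of $M$. In particular, the classical trace lifts to a map $\tr\colon R\to\TMF$, and the trace pairing identifies $R$ with $DR$.

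We call $x\in\pi_kM$ a \emph{transfer} if it is in the image of $\tr\colon\pi_k(R\otimes M)\to\pi_kM$. By duality, this is the same as asking that $x\colon\Sigma^k\TMF\to M$ extend over $\Sigma^kR$. Transfers are preserved by module maps, and every class in a free module is a transfer. For $x\in\pi_kM$, define
\[
 C(x)=\cofib\bigl((x,1)\colon\Sigma^k\TMF\to M\oplus\Sigma^kR\bigr).
\]

\begin{lemma}\label{lem:cancel}
The module $C(x)$ depends only on $x$ modulo transfers. If $\varepsilon\in\pi_kR$ is a unit, $F$ is free and $w\in\pi_kF$, then
\[
 (M\oplus R\oplus F)/(x,\varepsilon,w)\simeq C(x)\oplus F.
\]
\end{lemma}
\begin{proof}
Multiplication by $\varepsilon$ identifies $(\Sigma^kR,1)$ with $(R,\varepsilon)$. Any transfer in $\pi_k(M\oplus F)$ extends to a map from $\Sigma^kR$, and shearing by this map adds the transfer to $(x,w)$.
\end{proof}

The next lemma says that $J_m$ is periodic in $m$ up to free summands. We claim no novelty for it, as periodicity of this kind is visible in the calculations of \cite{Tom,LTY}.

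\begin{lemma}\label{lem:split}
For every $m\in\Z$, there is a cofiber sequence
\[
 \Sigma^{2d}J_m\overset{\psi_\ell}\longrightarrow J_{m+d}\longrightarrow R,
\]
where the second map is restriction to $Z$. For $m,h\geq1$, we have
\[
 J_{m+hd}\simeq\Sigma^{2hd}J_m\oplus R\oplus F
\]
with $F$ free. Here the first summand is included by $\psi_\ell^h$, and the projection to $R$ is restriction to $Z$.
\end{lemma}
\begin{proof}
The class $\psi_\ell$ cuts out $Z$, and $\O(e)$ is trivial on $Z$ since $Z$ misses $e$. This gives the sequence. Its connecting map lies in an odd homotopy group of $DR\otimes J_m\simeq R\otimes J_m$. For $m\geq1$ this group is zero by Theorem \ref{thm:BM}. So the sequence splits, and we iterate.
\end{proof}

Let $I\subseteq\pi_0\TMF=\Lambda[j]$ be the ideal of transfers.

\begin{lemma}\label{lem:ideal}
\leavevmode
\begin{enumerate}
 \item If $\ell=2$, then $(3,j)\subseteq I$.
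 \item If $\ell=3$, then $(8,2j)\subseteq I\subseteq(2)$ and $4\notin I$. Moreover, every modular form of weight $2$ or $4$ is a trace from $\M_0(3)$.
 \item An element of $\Lambda[j]$ that is a unit modulo $I$ is congruent modulo $I$ to an element of $\Lambda^\times$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\tr(1)=d$. In the usual notation for Weierstrass curves, $6x^2+b_2x+b_4$ is invariant of weight $4$ under changes of coordinates. The $x$-coordinates of the points of order $2$ and $3$ are the roots of
\[
 4x^3+b_2x^2+2b_4x+b_6\qquad\text{and}\qquad3x^4+b_2x^3+3b_4x^2+3b_6x+b_8.
\]
By Newton's identities, the sum of $6x^2+b_2x+b_4$ over these roots is $c_4/8$ and $c_4/3$ respectively, where $c_4=b_2^2-24b_4$. So every multiple of $c_4$ is a trace from $\M_1(2)$ when $\ell=2$, and from $\M_0(3)$ when $\ell=3$. This applies to $j$, and to the forms of weight $4$ and $2$, which are generated over $\Lambda[j]$ by $c_4$ and $c_4^2c_6/\Delta$.

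A form of weight $0$ on $\M_1(3)$ descends to $\M_0(3)$, and its trace is twice its trace from $\M_0(3)$. Hence $2j\in I\subseteq(2)$ when $\ell=3$. The torsion class $\bar\kappa$ maps to zero in $\pi_*R$, so $I\bar\kappa=0$. Thus $4\notin I$ by (T2).

For (3), let $f$ be a unit modulo $I$. If $\ell=2$, then $\Lambda[j]/I$ is a quotient of $\F_3$, so $f\equiv\pm1$. If $\ell=3$, then $f$ is a unit in $\F_2[j]$. So $f(0)$ is odd and $f\equiv f(0)$ modulo $2j$.
\end{proof}

\subsection{Groups of invertible order}
After completion, the next result is contained in \cite{Mei}. We need it before completion.

\begin{proposition}\label{prop:invertible}
If $n$ is invertible in $\Lambda$, then $\TMF^{\B C_n}\simeq\TMF\oplus F$ with $F$ free.
\end{proposition}
\begin{proof}
The stack $\E[n]$ is finite \'etale over $\M$. It is the disjoint union of $e$, possibly $Z$, and $W=\E[n]\setminus\E[\ell]$. So it suffices to show that $\Gamma(W)=\Gamma(W;\O)$ is free, and we may assume that $W$ is non-empty. It is a disjoint union of stacks $\M_1(m)$ with $m\geq4$, and so is affine. Its degree $N=n^2-\gcd(n,\ell)^2$ is divisible by $d$.

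Applying \eqref{eq:div} to $n$ and to $\gcd(n,\ell)$ gives $\O(W)\simeq\Sigma^{-2N}\O(Ne)$. Since $W$ misses $e$, we obtain a cofiber sequence
\[
 \Sigma^{2N}\TMF\simeq\Sigma^{2N}J_1\overset\psi\longrightarrow J_{N+1}\longrightarrow\Gamma(W).
\]
The module $\Gamma(W)$ is self-dual and has no odd homotopy groups. So the connecting map is zero, and $\psi$ has a retraction.

Use Lemma \ref{lem:split} to write $J_{N+1}\simeq\Sigma^{2N}\TMF\oplus R\oplus F$ and $\psi=(f,\varepsilon,w)$. Here $\varepsilon$ is a unit, because $W$ misses $Z$. Applying the retraction to $\psi$ shows that $f$ is a unit modulo $I$. By Lemma \ref{lem:ideal}, it is congruent to some $c\in\Lambda^\times$. By Lemma \ref{lem:cancel}, $\Gamma(W)\simeq C(c)\oplus F\simeq\Sigma^{2N}R\oplus F$.
\end{proof}

\subsection{Cyclic \texorpdfstring{$2$}{2}-groups}
For the rest of this section, $(\Lambda,\ell)=(\Z_{(2)},3)$. Since $R\otimes J_6$ has no odd homotopy groups, $\lambda\colon\pi_{14}(R\otimes J_7)\to\pi_0R$ is onto. Hence
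\begin{equation}\label{eq:onto}
 \text{every element of $I$ is the leading coefficient of a transfer in $\pi_{14}J_7$.}
\end{equation}

\begin{lemma}\label{lem:key}
If $\gamma\in\pi_{14}J_7$ and $\lambda(\gamma)\in I$, then $\gamma$ is a transfer.
\end{lemma}
\begin{proof}
By \eqref{eq:onto}, we may assume that $\lambda(\gamma)=0$. Lemma \ref{lem:split} with $m=-1$ gives a cofiber sequence $\Sigma^{17}\TMF\to J_7\to R$. As $\pi_{-3}\TMF=0$, the group $\pi_{14}J_7$ injects into $\pi_{14}R$. So its elements are determined by their underlying sections. It therefore suffices to show that the underlying section $s$ of $\gamma$ is a trace from $\M_1(3)$.

On the universal Weierstrass curve, write $s=s_0(x)+y\,s_1(x)$. The pole of $s$ has order at most $6$, so $\deg s_1\leq1$. The section $s$ is invariant under $[-1]$, which acts on $\omega^7$ by $-1$. So $s$ is an odd function, which means that $2s_0=(a_1x+a_3)s_1$. Since $a_1x+a_3$ is not a zero divisor modulo $2$, the polynomial $s_1$ is divisible by $2$. Hence
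\[
 s=(2y+a_1x+a_3)\,w,
\]
where $w=fx+g$ is a global section of $\O(2e)\otimes\omega^4$.

The coefficient $f$ is a modular form of weight $2$. By Lemma \ref{lem:ideal}, it is the trace of a form $\tilde f$ on $\M_0(3)$. Let $T$ denote the marked point of order $3$. Then $x-x(T)$ is a section of $\O(2e)\otimes\omega^2$ defined over $\M_0(3)$. The difference between $w$ and the trace of $\tilde f\cdot(x-x(T))$ is a modular form of weight $4$, and so is also a trace. Thus $w$ is the trace of a section $\tilde w$ of $\O(2e)\otimes\omega^4$ over $\M_0(3)$.

Over $\M_1(3)$, the curve has a canonical equation $y^2+a_1xy+a_3y=x^3$ in which $T=(0,0)$ \cite{MR}. Write $y_T$ for this coordinate $y$. Then $y_{-T}=y+a_1x+a_3$, so $y_T+y_{-T}=2y+a_1x+a_3$. Therefore $s$ is the trace of $y_T\tilde w$.
\end{proof}

\begin{proposition}\label{prop:2group}
Let $n=2^k\geq4$. There is a class $\gamma\in\pi_{14}J_7$ with $\lambda(\gamma)=n$, and for any such class,
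\[
 \TMF^{\B C_n}\simeq\TMF\oplus\TMF\oplus\Sigma^{-16}C(\gamma)\oplus F
\]
with $F$ free. If $8\mid n$, then $C(\gamma)\simeq J_7\oplus\Sigma^{14}R/1$.
\end{proposition}
\begin{proof}
Write $n^2=8h+8$, so that $h\geq1$. The class $\psi_3^{h+1}\in\pi_{2n^2}J_{n^2}$ has leading coefficient $3^{h+1}$, which is a unit. So $J_{n^2}\simeq J_{n^2-1}\oplus\Sigma^{2n^2}\TMF$, and $\psi_n$ lies in the first summand. By Proposition \ref{prop:cofiber},
\[
 \TMF^{\B C_n}\simeq\TMF\oplus\TMF\oplus\Sigma^{-2n^2}J_{n^2-1}/\psi_n.
\]
Now write $J_{n^2-1}\simeq\Sigma^{16h}J_7\oplus R\oplus F$ and $\psi_n=(\gamma',\varepsilon,w)$, with $\gamma'\in\pi_{14}J_7$. Since $\E[n]$ misses $Z$, the class $\varepsilon$ is a unit. By Lemma \ref{lem:cancel}, the last summand above is the sum of $\Sigma^{-16}C(\gamma')$ and a free module.

The class $\psi_n-\psi_3^h\gamma'$ is a transfer, so $n\equiv3^h\lambda(\gamma')$ modulo $I$. As $4\mid n$ and $8\in I$, this says that $\lambda(\gamma')\equiv n$. Hence $\gamma$ exists by \eqref{eq:onto}. By Lemma \ref{lem:key}, any such $\gamma$ differs from $\gamma'$ by a transfer, so $C(\gamma)\simeq C(\gamma')$. If $8\mid n$, the same lemma shows that $\gamma$ is a transfer, so $C(\gamma)\simeq C(0)$.
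\end{proof}

\section{Identification of the last factor}\label{sec:last}
It remains to realize the cases $n=2$ and $n=4$ by finite complexes, and to count the free summands. We use the low stable stems freely \cite{Toda}.

\subsection{The group \texorpdfstring{$C_2$}{C2}}
This case is due to \cite{Chua} and \cite{LTY}. We give the short deduction from Proposition \ref{prop:cofiber}.

\begin{lemma}\label{lem:C2}
Integrally, $J_4/\psi_2\simeq\TMF\otimes P^4/\beta$. At $2$, this is $\Sigma^8(\TMF\oplus\TMF\otimes DL)$.
\end{lemma}
\begin{proof}
The classes $\psi_2,\beta\in\pi_6J_3$ both have leading coefficient $2$, so their difference comes from $\pi_6J_2$. Since $\pi_6\TMF=\nu\,\pi_3\TMF$, this group injects into $\pi_2\TMF$. Since $\pi_2\TMF=\eta\,\pi_1\TMF$, all of it is killed by the $6$-cell. So $\psi_2=\beta$.

At $2$, the Atiyah--Hirzebruch spectral sequence shows that $\pi_7P^3$ is generated by $\sigma$ on the $0$-cell and by a class detected by $2\nu$ on the $4$-cell. As $\langle\eta,2,\eta\rangle=\pm2\nu$, we can take the latter to be $\eta\beta$. So the $8$-cell of $P^4/\beta$ is attached by a multiple of $\sigma$, which vanishes in $\TMF$.
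\end{proof}

Away from $2$, the complex $B=P^4/\beta$ is even, with cells in dimensions $0,4,8$. Lemma \ref{lem:split} with $m=1$ then recovers the equivalence $\TMF_1(2)\simeq\TMF\otimes B$.

\subsection{The group \texorpdfstring{$C_4$}{C4}}
We work at $2$. The class $\gamma$ of Proposition \ref{prop:2group} does not come from $\pi_{14}P^7$ when $n=4$. We fix this by changing the top attaching map in a way that $\TMF$ cannot see.

\begin{lemma}\label{lem:alpha}
For one choice of sign of $\sigma$, we have $4(\alpha+\sigma\beta)=0$ in $\pi_{13}P^6$.
\end{lemma}
\begin{proof}
Since $\pi_{13}S^0=0$ at $2$, the group $\pi_{13}P^6$ injects into $\pi_{13}\Sigma^2\CP^5$. The image of $\alpha$ is the stable attaching map of the top cell of $\CP^6$, whose integral order is $6!$ \cite{Mos}. So $\alpha$ has order $16$.

By Proposition \ref{prop:2group}, some class in $\pi_{14}(\TMF\otimes P^7)$ has degree $4$ on the top cell. So $4\alpha$ vanishes in $\pi_{13}(\TMF\otimes P^6)$. Now $P^6/P^4\simeq S^{10}\vee S^{12}$, and its $\pi_{13}$ is detected by $\TMF$ by (T2). Hence $4\alpha$ comes from $\pi_{13}P^4$. As $\pi_5S^0=0$, it comes from $\pi_{13}P^3$.

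The group $\pi_{13}P^3$ injects into $\pi_9C\eta$, which has order $16$. Indeed, the kernel of $\eta\colon\pi_7\to\pi_8$ has order $8$, and the cokernel of $\eta\colon\pi_8\to\pi_9$ has order $2$.

We claim that $\sigma\beta$ has order $16$ in $\pi_{13}P^6$. For an even complex $X$ of dimension less than $14$, consider the complex $e$-invariant
\[
 \pi_{13}X\cong\pi_{14}(X;\Q/\Z)\longrightarrow\KU_{14}(X)\otimes\Q/\Z.
\]
For $X=S^6$, it takes $\sigma$ to an element of order $16$ \cite{Ada}. The image of $\beta$ in $\KU_6(P^3/S^0)$ is not divisible by $2$, because $\eta$ has non-zero $e$-invariant. So $\beta\colon S^6\to P^6$ is split injective on $\KU_*$, and the claim follows.

Thus the image of $\pi_{13}P^3$ in $\pi_{13}P^6$ is cyclic of order $16$, generated by $\sigma\beta$. It contains the element $4\alpha$ of order $4$, so $4\alpha=\pm4\sigma\beta$.
\end{proof}

This justifies the definition of $\widetilde P$, $\theta$ and $Y$ in the introduction.

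\begin{corollary}\label{cor:Y}
If $\gamma\in\pi_{14}J_7$ has $\lambda(\gamma)=4$, then $\Sigma^{-16}C(\gamma)\simeq\TMF\otimes Y$.
\end{corollary}
\begin{proof}
Since $\sigma$ vanishes in $\TMF$, we have $\TMF\otimes\widetilde P\simeq\TMF\otimes P^7\simeq J_7$, compatibly with the projections to the top cell. So $\theta$ gives a class in $\pi_{14}J_7$ with leading coefficient $4$, and $C(\gamma)\simeq C(\theta)$ by Lemmas \ref{lem:key} and \ref{lem:cancel}. Finally, $\Sigma^{-16}C(\theta)\simeq\TMF\otimes Y$ because $R\simeq\TMF\otimes A$.
\end{proof}

\subsection{Counting the free summands}
Free modules are closed under duals and under tensoring with even complexes. Since $R$ is $\TMF\otimes A$ or $\TMF\otimes B$, they are also closed under tensor products. At $2$, they are closed under tensoring with $DL$ as well. Indeed,
\[
 \pi_*(R\otimes J_3/\psi_2)=\pi_*R\{1,x,y\}/(2y+a_1x+a_3)
\]
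is free on $x$ and $y$, since $a_3$ is a unit.

We find the shifts by a character computation. Take a complex elliptic curve with an automorphism that acts on the fiber of $\omega^{-1}$ by $\zeta$. For a module $M$ that is rationally a sum of even shifts of $\TMF$, let $\chi_M(\zeta)$ be the trace of this automorphism on the fiber of the sheaf $\pi_0M$. For $M=\TMF\otimes X$, this is the value at $t=\zeta$ of the Poincar\'e polynomial $\sum_it^i\dim H_{2i}(X;\Q)$. For $M=\TMF^{\B C_n}$, it is the number of fixed $n$-torsion points. This number is
\[
 n^2,\qquad\gcd(n,2)^2,\qquad\gcd(n,3),\qquad\gcd(n,2)
\]
when $\zeta$ has order $1,2,3,4$ respectively. The Poincar\'e polynomials of $A$ and $B$ are
\[
 a(t)=(1+t)(1+t^2)(1+t^3),\qquad b(t)=1+t^2+t^4.
\]
When $4\mid n$, a count of cells shows that the Poincar\'e polynomial of $K_n$ is
\begin{equation}\label{eq:poincare}
 1+(t^{-8}+t^{-5}+t^{-2}+1+t)\,b(t).
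\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:two}]
If $n$ is a power of $2$, then $\TMF^{\B C_n}\simeq\TMF\otimes K_n\oplus F$ with $F$ free, by Propositions \ref{prop:cofiber} and \ref{prop:2group}, Lemma \ref{lem:C2} and Corollary \ref{cor:Y}. The same follows for all $n$ from \eqref{eq:kunneth} and Proposition \ref{prop:invertible}.

Write $F$ as the sum of $m_i$ copies of $\Sigma^{2i}R$ for $i=0,1,2$. Comparing ranks gives $\sum m_i=s$. Let $\zeta$ have order $3$. Then $a(\zeta)=2$, and $\chi_{\TMF\otimes K_n}(\zeta)=1$ in all four cases. So $2\sum m_i\zeta^i=\gcd(n,3)-1$. Hence $m_1=m_2$, and $m_0-m_1$ is $0$ or $1$. Since $R$ is $6$-periodic, $F$ is as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
With $2$ inverted, $\E[2]=e\sqcup Z$ and $\Theta|_Z\simeq\Sigma^{-2}\O$. So Theorem \ref{thm:heis} gives
\[
 J_2\otimes DJ_2\simeq\TMF\oplus\Sigma^{-4}R.
\]
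As $P^2=C\nu$ and $P^3\simeq C\nu\vee S^6$, this implies the last formula of the theorem.

Suppose $n$ is odd, and choose $r\in\{1,2,3\}$ congruent to $n$ modulo $3$. By Lemma \ref{lem:split}, $J_n$ is the sum of an even shift of $J_r$ and a free module. By Theorem \ref{thm:heis}, $\TMF^{\B C_n}$ is then the sum of $J_r\otimes DJ_r$ and a free module. So it has the form $\TMF\otimes K'_n\oplus F$ with $F$ free. The same follows for all $n$ from \eqref{eq:kunneth} and Proposition \ref{prop:invertible}.

Write $F$ as the sum of $m_i$ copies of $\Sigma^{2i}R$ for $i=0,\ldots,3$, so that $\sum m_i=s$. Let $\zeta$ have order $2$ or $4$. Then $\chi_{\TMF\otimes K'_n}(\zeta)=1$, and $b(\zeta)$ is $3$ or $1$ respectively. In either case, $\sum m_i\zeta^i$ is $0$ for odd $n$ and $1$ for even $n$. Since $R$ is $8$-periodic, $F$ is as stated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
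The conditions are sufficient by the two theorems. The rank modulo $d$ separates all the cases, except for $\gcd(n,8)=4$ and $\gcd(n,8)=8$.

To separate these, write $\bar\pi_kM$ for the $\Z_{(2)}[j]$-module $\pi_kM$ modulo transfers. It vanishes on free modules, and $\bar\pi_{-2}\TMF=0$. Let $H=\bar\pi_{14}J_7$. Since $\pi_{-1}\TMF=\pi_{-1}R=0$, we have $\bar\pi_{14}C(\gamma)\cong H/(\gamma)$. So $\bar\pi_{-2}\TMF^{\B C_n}$ is $H/(\theta)$ in the first case and $H$ in the second. By Lemma \ref{lem:key}, $\lambda$ embeds $H$ in $\Z_{(2)}[j]/I$, so $H$ is Noetherian. Moreover $\theta\neq0$ in $H$, because $4\notin I$. A Noetherian module is not isomorphic to a proper quotient of itself.
\end{proof}

\section{Gluing the primes}\label{sec:glue}
Two modules that are equivalent at every prime need not be equivalent. The next result shows that under a mild hypothesis, the discrepancy can be absorbed into the finite complex.

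\begin{proposition}\label{prop:glue}
Let $X_1$ be a $2$-local even complex and $X_2$ a $\Z[\frac12]$-local even complex with the same Poincar\'e polynomial. Suppose that their cells meet every even residue class modulo $24$. If $M$ is a $\TMF$-module with
\[
 M_{(2)}\simeq\TMF\otimes X_1,\qquad M[\tfrac12]\simeq\TMF\otimes X_2,
\]
then $M\simeq\TMF\otimes X$ for an even complex $X$ with $X_{(2)}\simeq X_1$ and $X[\frac12]\simeq X_2$.
\end{proposition}
\begin{proof}
Identify the rationalizations of $X_1$ and $X_2$ with a wedge $V$ of rational spheres. Let $\mathcal R$ be the ring of homotopy classes of endomorphisms of $\TMF\otimes V$. Its elements are matrices of rational modular forms. By the arithmetic square, $M$ is obtained by gluing $\TMF\otimes X_2$ to $\TMF\otimes X_1$ along some $g\in\mathcal R^\times$. By Lemma \ref{lem:matrix}, $g$ is a product of elementary matrices and one rational diagonal matrix. We absorb the latter into the identification of $X_2\otimes\Q$ with $V$, so that
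\[
 g=\prod_k(1+f_kE_k),
\]
where each $E_k$ is an off-diagonal matrix unit and each $f_k$ is a rational modular form.

Put $X=X_1\times_VX_2$. It is bounded below, and its homology is finitely generated, free and even. So it is an even complex. It remains to write $g=g_1g_2$, where $g_i$ comes from an automorphism of $\TMF\otimes X_i$, for then $M\simeq\TMF\otimes X$.

Let $\mathcal R_i\subseteq\mathcal R$ be the image of the endomorphism ring of $\TMF\otimes X_i$. It is a subalgebra over $\Z_{(2)}[j]$ or $\Z[\frac12][j]$ respectively, and it spans $\mathcal R$ over $\Q$. The homotopy sheaves of $\TMF\otimes X_i$ are torsion-free, so a self-map that is rationally the identity is an equivalence. Hence every unit of $\mathcal R_i$ comes from an automorphism.

Let $\mathcal R_0\subseteq\mathcal R$ be the subring of matrices of integral modular forms. It is finitely generated over $\Z[j]$, so $N\mathcal R_0\subseteq\mathcal R_1\cap\mathcal R_2$ for some integer $N>0$. Since $N\Z[\frac12]$ is $2$-adically dense in $\Q$, we can approximate each $f_k$ arbitrarily well $2$-adically by a form $f'_k$ with $f_k'E_k\in N\mathcal R_0[\frac12]$. Then $g_2=\prod_k(1+f'_kE_k)$ is a unit of $\mathcal R_2$. If the approximation is close enough, $g_1=gg_2^{-1}$ and its inverse both lie in $1+N(\mathcal R_0)_{(2)}$. So $g_1$ is a unit of $\mathcal R_1$.
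\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
By \eqref{eq:kunneth}, it suffices to treat $S^1$, cyclic groups of odd order and cyclic $2$-groups. The circle is the case of $J_0$, odd order is Theorem \ref{thm:heis}, and $C_2$ is Proposition \ref{prop:cofiber} together with Lemma \ref{lem:C2}.

Let $n=2^k\geq4$, and write $n^2=16+24c$. Define integers $h_i\geq0$ by
\[
 \sum_ih_it^i=t^{-8}+t^{-5}+t^{-2}+1+t+c(1+t)^2(1+t^2),
\]
and set
\begin{equation}\label{eq:models}
 X_1=K_n\vee(A\vee\Sigma^2A\vee\Sigma^4A)^{\vee c},\qquad X_2=S^0\vee\bigvee_i(\Sigma^{2i}B)^{\vee h_i}.
\end{equation}
Theorem \ref{thm:two} shows that $\TMF^{\B C_n}\simeq\TMF\otimes X_1$ at $2$. Modulo $t^4-1$, we have
\[
 \sum_ih_it^i\equiv1+(1+2c)(1+t+t^2+t^3)\equiv\sum_{i=0}^{8c+4}t^i.
\]
So Theorem \ref{thm:odd} shows that $\TMF^{\B C_n}\simeq\TMF\otimes X_2$ away from $2$.

The two complexes have the same Poincar\'e polynomial, by \eqref{eq:poincare} and the identity
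\[
 (1+t+t^2)\,a(t)=(1+t)^2(1+t^2)\,b(t).
\]
Finally, $K_n$ has a cell in every even dimension from $-12$ to $10$. So Proposition \ref{prop:glue} applies.
\end{proof}

\section{Further questions}
\begin{itemize}
 \item Is there a closed formula for $X_{C_n}$ for even $n$, comparable to $P^n\otimes DP^n$? Theorem \ref{thm:heis} gives such a formula only for a twisted form of the fixed points.
 \item We have not considered general $\mathrm{RO}(C_n)$-gradings. Does the classification by $\gcd(n,24)$ extend to them?
 \item Is $\TMF^{\B G}$ the tensor product of $\TMF$ with a finite complex when $G$ is a non-abelian finite group?
\end{itemize}

\appendix
\section{Matrices of modular forms}\label{app:matrix}
\begin{lemma}\label{lem:matrix}
Let $V$ be a finite wedge of even-dimensional rational spheres whose dimensions meet every even residue class modulo $24$. Then every automorphism of $\TMF\otimes V$ is a product of elementary matrices and one diagonal matrix with entries in $\Q^\times$.
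\end{lemma}
\begin{proof}
Diagonal matrices normalize the group generated by elementary ones. So it suffices to reduce an invertible matrix to a diagonal one by row and column operations. There are no forms of odd weight, so we may treat each class of dimensions modulo $4$ separately. Order the dimensions in such a class as $d_1,\ldots,d_r$, so that each one after the first is congruent to an earlier one modulo $8$ or modulo $12$. This is possible: start with the residues $d_1+0,8,16,12,20,4$ modulo $24$. We prove the claim for any sequence with this property, by induction on $r$. The case $r=1$ holds because $\Q[j]^\times=\Q^\times$.

For $a<r$, put $w_a=(d_r-d_a)/2$. The rational forms of weight $w_a$ and $-w_a$ are free of rank one over $\Q[j]$. We may choose generators $e_a$ and $e'_a$ whose product $m_a$ is a monic divisor of $j(j-1728)$. The factor $j$ is absent when $6\mid w_a$, and the factor $j-1728$ is absent when $4\mid w_a$. So $m=\gcd(m_1,\ldots,m_{r-1})$ has degree at most $1$.

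Write the last column of the matrix as $(v_1e_1,\ldots,v_{r-1}e_{r-1},f)$, with $v_a,f\in\Q[j]$. Invertibility implies that $f$ and the $m_av_a$ generate the unit ideal. Row operations allow us to add any multiple of $f$ to $v_a$, and any multiple of $m_av_a$ to $f$. We claim that we can make $f$ a non-zero constant. Once this is done, we clear the last row and column and conclude by induction.

If $f=0$, then the $m_av_a$ generate the unit ideal, and we can make $f=1$. If $r=2$, we run the Euclidean algorithm. As long as $f$ and $v_1$ are non-zero, either $\deg v_1\geq\deg f$ and we can lower $\deg v_1$, or $\deg m_1v_1\leq\deg f$ and we can lower $\deg f$. We end with $f=0$, or with $v_1=0$ and $f$ constant.

Now let $r\geq3$ and $f\neq0$. Call a prime of $\Q[j]$ good if it does not divide $f$. By the Chinese remainder theorem, we can prescribe each $v_a$ modulo finitely many good primes. First make $v_1$ non-zero and prime to the good factors of $j(j-1728)$. Then make all the other $v_a$ prime to the good factors of $j(j-1728)v_1$.

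We check locally that the $m_av_a$ now generate the ideal $(m)$. At a prime dividing $f$, they generate the unit ideal. At a good factor of $j(j-1728)$, all the $v_a$ are units. At any other prime, all the $m_a$ are units, and so is one of $v_1$ and $v_2$. We may therefore change $f$ by any multiple of $m$. Since $f$ is prime to $m$ and $\deg m\leq1$, we can make it a non-zero constant.
\end{proof}

\end{document}
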